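\documentclass{amsart}
\usepackage[hmargin=3.2cm,top=3cm,bottom=3cm,includehead]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Defi}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{Cor}{Corollary}[Thm]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[Thm]

\begin{document}

\title[Large time behaviour of the relativistic Landau equation]{Sharp estimates for the large time behaviour\\ of the relativistic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which a spatially homogeneous relativistic plasma relaxes under Coulomb collisions, for any number of species with arbitrary masses. We first show that the entropy dissipation dominates an unweighted relative Fisher information, with a constant involving no moment beyond the energy. We next show that the energy of fast particles travels towards low momenta at a speed which is bounded from above and from below. It follows that every weak solution with finite mass, energy and entropy which obeys the entropy inequality converges to its J\"uttner equilibrium. Up to an exponentially small error, its relative entropy at time $t$ is bounded on both sides by the initial energy of the particles whose Lorentz factor exceeds a multiple of $t$. In particular, the convergence is exponential if and only if the initial datum has an exponential moment.
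\end{abstract}

\maketitle

\section{Introduction}

When the thermal speed of a plasma is comparable with the speed of light, its collisions are described by the relativistic Landau equation of Belyaev and Budker \cite{BB}. We study the spatially homogeneous version of this model for $n\ge1$ species of masses $m_i>0$, the speed of light being $1$. The unknown is $f=(f_i)_{1\le i\le n}$, where $f_i(t,u)\ge0$ is the density of particles of species $i$ whose momentum per unit mass is $u\in\R^3$. We write $u^0=\sqrt{1+|u|^2}$ for the Lorentz factor and $v=u/u^0$ for the velocity. A star indicates evaluation at a second point $u_*$. The equation reads (cf. \cite{SG})
\begin{equation}\label{landau}
\partial_tf_i=\sum_j\frac{\kappa_{ij}}{m_i}\,\nabla\cdot\int_{\R^3}\Phi(u,u_*)\,\nabla_{ij}(f_if_{j*})\,du_*,
\qquad \nabla_{ij}:=\frac{\nabla_u}{m_i}-\frac{\nabla_{u_*}}{m_j}.
\end{equation}
The constants $\kappa_{ij}=\kappa_{ji}>0$ contain the charges and the Coulomb logarithms. The kernel is $\Phi=\Lambda S$, with
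\begin{gather*}
\chi=u^0u^0_*-u\cdot u_*\ge1,\qquad r=\sqrt{\chi^2-1},\qquad \Lambda=\frac{\chi^2}{u^0u_*^0\,r^3},\\
S=r^2I-u\otimes u-u_*\otimes u_*+\chi\,(u\otimes u_*+u_*\otimes u).
\end{gather*}
It is symmetric in $(u,u_*)$, and one has (cf. \cite{SG} or \cite[Section 2.1]{ST})
\begin{equation}\label{div}
\nabla_u\cdot\Phi=2\Lambda(\chi u_*-u),\qquad \nabla_{u_*}\cdot\Phi=2\Lambda(\chi u-u_*).
\end{equation}

Integrating by parts twice gives, for a test function $\varphi(t,u)$, the weak formulation
\begin{equation}\label{weak}
\frac d{dt}\int f_i\,\varphi\,du=\int f_i\,\big(\partial_t\varphi+L_i[f]\varphi\big)\,du,\qquad L_i[f]=a_i[f]:\nabla^2+b_i[f]\cdot\nabla,
\end{equation}
where
\[
a_i[f]=\sum_j\frac{\kappa_{ij}}{m_i^2}\int\Phi\,f_{j*}\,du_*,\qquad b_i[f]=\sum_j\frac{\kappa_{ij}}{m_i}\int(\nabla_{ij}\cdot\Phi)\,f_{j*}\,du_*.
\]
The densities, the total momentum and the total energy,
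\[
\rho_i=\int f_i\,du,\qquad P=\sum_im_i\int u\,f_i\,du,\qquad E=\sum_im_i\int u^0f_i\,du,
\]
are conserved. We always assume that $\rho_i>0$ and, after a change of scale, that $\sum_i\rho_i=1$. The entropy $H(f)=\sum_i\int f_i\log f_i\,du$ formally decreases at the rate
\begin{equation}\label{D}
D(f)=\frac12\sum_{i,j}\kappa_{ij}\iint\Phi\,(\xi_i-\xi_{j*})\cdot(\xi_i-\xi_{j*})\,f_if_{j*}\,du\,du_*,\qquad \xi_i:=\frac{\nabla f_i}{m_if_i}.
\end{equation}
This quantity vanishes on the J\"uttner states
\begin{equation}\label{juttner}
C_i\exp\big(-\beta m_i(u^0-V\cdot u)\big),\qquad C_i>0,\quad\beta>0,\quad|V|<1.
\end{equation}
It is classical that exactly one of them, denoted by $J=(J_i)$, has the same $\rho_i$, $P$, $E$ as $f$. The relative entropy is
\[
H(f|J)=\sum_i\int\Big(f_i\log\frac{f_i}{J_i}-f_i+J_i\Big)du=H(f)-H(J).
\]

\medskip

We now review the literature on \eqref{landau}. Close to equilibrium the theory is well developed. The linearized operator was analysed by Lemou \cite{Le}. Strain and Guo \cite{SG} constructed global solutions of the Landau--Maxwell system, and further results on existence and decay are in \cite{HY,YY}. For large data and one species, Strain and Taskovi\'c \cite{ST} proved that
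\begin{equation}\label{STineq}
\|\nabla\sqrt f\|_{L^2}^2\le C\,(1+D(f)).
\end{equation}
They deduced that weak solutions exist when a moment of order larger than $1$ is finite, and that polynomial moments remain finite on bounded time intervals. Uniqueness of bounded solutions is due to Strain and Wang \cite{SW}. Conditional regularity estimates, in the inhomogeneous setting, are due to Henderson, Snelson, Tarfulea and Taskovi\'c \cite{HSTT}. Because of its additive constant, \eqref{STineq} does not measure the distance to equilibrium. We know of no published result on the convergence to equilibrium for large data, even for one species.

More is known for the nonrelativistic equation. Desvillettes and Villani \cite{DV} treated Maxwellian molecules and hard potentials, and Toscani and Villani \cite{TV} treated mollified soft potentials. In the Coulomb case, Carrapatoso, Desvillettes and He \cite{CDH} sharpened the estimate of \cite{De} into a bound on a weighted relative Fisher information. They obtained algebraic and stretched exponential rates for $H$-solutions, which were improved in \cite{CM}. For the Boltzmann equation with soft potentials, Carlen, Carvalho and Lu \cite{CCL} showed that the initial energy tail limits the speed of convergence. Guillen and Silvestre \cite{GS} proved that smooth solutions of the nonrelativistic equation for one species stay smooth. The published extensions of their method to several species do not reach the Coulomb exponent (see the discussion in \cite{Ca}), and we shall use no smoothness of the solution.

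\medskip

Our purpose is to prove that the solutions of \eqref{landau} converge to $J$ for arbitrary data, and to find the rate. The starting point is the idea of \cite{CDH}, which has its roots in \cite{DV,De}. The dissipation controls the cross product of a difference of velocities with a difference of logarithmic gradients. One solves for the logarithmic gradient by integrating against a few moments in the second variable, and one keeps track of the affine part of the answer. This gives the algebraic rates, but it falls short of an exponential rate by a logarithm. To remove the loss we switch to a linear argument once the solution is close to equilibrium, as Mouhot \cite{Mo} did for the Boltzmann equation. Our linear argument is a comparison with the motion of a test particle, and it applies to weak solutions.

\section{Main results}

We fix the values of $\rho_i$, $P$, $E$ and a number $\bar H$. We call $\cF$ the set of all nonnegative $f$ with these conserved quantities and with $H(f)\le\bar H$. Unless otherwise stated, $c,C>0$ denote constants which depend only on $m_i$, $\kappa_{ij}$, $\rho_i$, $P$, $E$, $\bar H$.

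It is convenient to view $f$ as a probability measure on $\{1,\dots,n\}\times\R^3$, and to write $\E g=\sum_i\int g_if_i\,du$. We set
\begin{equation}\label{param}
\bar v(f)=\E v,\qquad w=v-\bar v,\qquad\Sigma=\E[w\otimes w],\qquad\beta(f)=\frac{\E[m^{-1}\nabla\cdot v]}{\E|w|^2}.
\end{equation}
Let $\sigma(f)>0$ be the smallest eigenvalue of $\Sigma$. Let $\mu=\mu^f$ be the J\"uttner state \eqref{juttner}, with densities $\rho_i$, whose parameters are $\beta(f)$ and $V=\bar v(f)$.

\begin{Thm}\label{thm:entropy}
Let $\kappa=\min\kappa_{ij}$. If $\sqrt{f_i}\in H^1(\R^3)$ for all $i$, then
\begin{equation}\label{main}
D(f)\ge\frac{\kappa\,\sigma(f)}2\sum_i\frac1{m_i^2}\int f_i\,\Big|\nabla\log\frac{f_i}{\mu_i}\Big|^2du.
\end{equation}
Moreover, with constants depending only on the $m_i$ and on upper bounds for $E$ and $H(f)$,
\begin{equation}\label{compact}
\sigma(f)\ge c,\qquad c\le\beta(f)\le C,\qquad|\bar v(f)|\le1-c.
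\end{equation}
\end{Thm}

\begin{rem}
Since $\nabla\log\mu_i$ is bounded, the theorem contains the estimate
\begin{equation}\label{H1}
\sum_i\|\sqrt{f_i}\|_{H^1}^2\le C\,(1+D(f)),
\end{equation}
which is \eqref{STineq} when $n=1$. In contrast with the estimate of \cite{CDH}, there is no weight and no higher moment in \eqref{main}. This is because velocities are bounded, and because $\mu$ is fitted to $f$ by least squares and not by the conservation laws. A slope depending on $f$ was used for fermions in \cite{ABDL}.
\end{rem}

We next convert \eqref{main} into bounds for the relative entropy. Let $B$ run over the unit cubes of the lattice $\mathbb Z^3$. We write $u_B$ for the centre of $B$, and $g_B=\int_Bg\,du$. For $R\ge0$ and $K\ge1$ we define
\[
\cT(f,R)=\sum_i\int(u^0-R)_+f_i\,du,\qquad Y_K(f)=\sum_{(i,B):\ f_{i,B}>KJ_{i,B}}u_B^0\,f_{i,B}.
\]
Thus $Y_K$ measures the energy in the cubes where $f$ is much larger than $J$.

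\begin{Cor}\label{cor:cerc}
Let $f\in\cF$ with $\sqrt{f_i}\in H^1$, and write $D=D(f)$, $h=H(f|J)$. For all $R,K\ge1$,
\begin{gather}
\sum_i\|\sqrt{f_i}-\sqrt{J_i}\|_{H^1}^2\le C\,(D+h),\label{c1}\\
h\le C\,\big(R\,D+\cT(f,R)+e^{-cR}\big),\label{c2}\\
h\le C\log(1+K)\,D+C\,Y_K(f)+C\sqrt h\,\big(R\,D+\cT(f,R)+e^{-cR}\big).\label{c3}
\end{gather}
\end{Cor}

Before turning to the evolution problem, we specify its solutions.

\begin{Defi}\label{def}
Let $f_0\in\cF$. A weak solution of \eqref{landau} with initial datum $f_0$ is a family of functions $f_i\ge0$ such that:
\begin{enumerate}[\quad(a)]
\item $t\mapsto f_i(t)$ is weakly continuous from $[0,\infty)$ into $L^1$ and bounded in $L^1(u^0du)\cap L\log L$, with $f(0)=f_0$ and $\sqrt{f_i}\in L^2_{loc}([0,\infty);H^1)$;
\item \eqref{weak} holds, in time-integrated form, for all $\varphi\in C_c^\infty([0,\infty)\times\R^3)$;
\item for $s=0$ and for almost every $s>0$,
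\begin{equation}\label{entr}
H(f(t))+\int_s^tD(f(\tau))\,d\tau\le H(f(s))\qquad\text{for all }t\ge s.
\end{equation}
\end{enumerate}
\end{Defi}

This is essentially the notion of \cite{ST}, supplemented with the entropy inequality. We check in Section~\ref{sec:moment} that (b) makes sense and implies the conservation laws. The next statement, proved in the Appendix, shows that the definition covers all data.

\begin{Prop}\label{prop:exist}
For every $f_0\in\cF$ there exists a weak solution.
\end{Prop}

The rate of convergence is governed by the initial energy tail
\[
\Theta(R)=\sum_im_i\int_{u^0>R}u^0f_{0,i}\,du.
\]

\begin{Thm}\label{thm:decay}
Let $f_0\in\cF$, and let $f$ be any weak solution of \eqref{landau} with initial datum $f_0$. Then for all $t\ge0$,
\begin{equation}\label{rate}
c\,\Theta\big(C(1+t)\big)-Ce^{-ct}\ \le\ H(f(t)|J)\ \le\ C\,\Theta(ct)+Ce^{-ct}.
\end{equation}
\end{Thm}

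\begin{Cor}\label{cor:rates}
Every weak solution satisfies $H(f(t)|J)\to0$ as $t\to\infty$. Moreover:
\begin{enumerate}[\quad(i)]
\item For $k>1$, one has $\int_1^\infty t^{k-2}H(f(t)|J)\,dt<\infty$ if and only if $\sum_i\int(u^0)^kf_{0,i}\,du<\infty$. In that case $H(f(t)|J)=o(t^{1-k})$.
\item For $0<s\le1$, one has $H(f(t)|J)=O(e^{-\lambda t^s})$ for some $\lambda>0$ if and only if $\sum_i\int e^{\theta(u^0)^s}f_{0,i}\,du<\infty$ for some $\theta>0$.
\end{enumerate}
\end{Cor}

\begin{rem}
\begin{enumerate}
\item By the Csisz\'ar--Kullback--Pinsker inequality, $\sum_i\|f_i(t)-J_i\|_{L^1}^2$ obeys the upper bound in \eqref{rate}.
\item The inequality $D\ge c\,H(f|J)$ of Cercignani's conjecture cannot hold with a constant depending only on the conserved quantities and on $\bar H$, since it would give exponential decay for all data. By (ii) with $s=1$, exponential decay nevertheless holds for all data with an exponential moment.
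\item The friction on a fast particle tends to a nonzero limit at high energy, whereas it tends to zero in the nonrelativistic Coulomb case. This is the origin of the exponential rate. Accordingly, we do not claim that our constants are uniform in the nonrelativistic limit.
\end{enumerate}
\end{rem}

The proof of Theorem~\ref{thm:decay} uses the entropy inequality twice. Estimate \eqref{c2} and the bounds on the tails first give the upper bound with $e^{-c\sqrt t}$ in place of $e^{-ct}$. When this is not enough, the coefficients of the equation are close to their equilibrium values in $L^1_tL^\infty_u$. We can then bound $Y_K$ by duality and conclude with \eqref{c3}.

\section{Entropy dissipation estimate}

We derive Theorem~\ref{thm:entropy} from three propositions. The first one concerns the kernel. For later use we include the regularized kernels
\[
\Phi_\eps=\frac{\chi^2}{u^0u_*^0\,(r^2+\eps^2)^{3/2}}\,S,\qquad0\le\eps\le1,\qquad\Phi_0=\Phi.
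\]
The eigenvalues of $S$, and a lower bound by a cross product, were already obtained in \cite{ST}. We denote by $C_b^\infty$ the smooth functions which are bounded with all their derivatives.

\begin{Prop}\label{prop:kernel}
One has $\Phi_\eps(v-v_*)=0$ and, for all $\eta\in\R^3$,
\begin{equation}\label{kernel}
\frac12\,|(v-v_*)\times\eta|^2\le\Phi_\eps\,\eta\cdot\eta\le\frac{4\chi}r\,|\eta|^2.
\end{equation}
Moreover $|\partial^\alpha\chi|\le C_\alpha\chi$ for every multi-index $\alpha$, and $\Phi_\eps\in C_b^\infty(\R^6)$ when $\eps>0$.
\end{Prop}

\begin{proof}
From $|v|^2=1-(u^0)^{-2}$ we get
\begin{equation}\label{chi}
2\chi=u^0u^0_*\,|v-v_*|^2+\frac{u^0}{u^0_*}+\frac{u^0_*}{u^0},\qquad\text{hence}\qquad|v-v_*|^2\le\frac{2(\chi-1)}{u^0u^0_*}.
\end{equation}
Let $\Gamma=(I+u\otimes u)^{1/2}$ and define $y$ by
\begin{equation}\label{y}
u_*=\chi u+\Gamma y.
\end{equation}
Using $\Gamma^{-2}=I-v\otimes v$ and $v\cdot(u_*-\chi u)=u^0_*-\chi u^0$, one finds
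\begin{equation}\label{S}
|y|=r,\qquad\Gamma^{-1}y=u^0_*\,(v_*-v),\qquad S=\Gamma\,(r^2I-y\otimes y)\,\Gamma.
\end{equation}
So, for $u\ne u_*$, the null space of $S$ is spanned by $v-v_*$. If $\Pi$ is the projection onto $y^\perp$, the other eigenvalues of $S$ are the nonzero eigenvalues of $r^2\Pi\Gamma^2\Pi$. They are $r^2$ and $r^2+|u\times y|^2=r^2+|u\times u_*|^2$.

The nonzero eigenvalues of $\Phi_\eps\ge\Phi_1$ are therefore at least
\[
\frac{r^2}{u^0u^0_*\chi}\ge\frac{\chi-1}{u^0u^0_*}\ge\frac12|v-v_*|^2,
\]
which is the lower bound in \eqref{kernel}. For the upper bound, \eqref{chi} gives
\[
|u\times u_*|^2\le(u^0u^0_*)^2|v-v_*|^2\le2(\chi-1)u^0u^0_*.
\]
Since $\chi\le2u^0u^0_*$, we obtain $|\Phi_\eps|\le\frac{\chi^2}r\big(\frac1{u^0u^0_*}+\frac2{\chi+1}\big)\le\frac{4\chi}r$.

By \eqref{chi} again, $|\nabla_u\chi|=u^0_*|v-v_*|\le2\chi$, and likewise for $\nabla_{u_*}\chi$. The derivatives of $\chi$ of order at least two are bounded by $C(1+u^0/u^0_*+u^0_*/u^0)\le C\chi$. It follows that each term of
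\[
\Phi_1=(1-\chi^{-2})(1-v\cdot v_*)\,I-\frac{u^0}{u^0_*\chi}\,v\otimes v-\frac{u^0_*}{u^0\chi}\,v_*\otimes v_*+v\otimes v_*+v_*\otimes v
\]
belongs to $C_b^\infty$. So does $\Phi_\eps=\chi^3(\chi^2-1+\eps^2)^{-3/2}\Phi_1$ for $\eps>0$.
\end{proof}

The second proposition is the inversion formula. It holds on any probability space, with $\E_*$ the expectation in an independent copy.

\begin{Prop}\label{prop:inv}
Let $w$ and $\xi$ be centred random vectors in $\R^3$, with $w$ bounded and $\xi$ square integrable. Assume that $\Sigma=\E[w\otimes w]\ge\sigma I$ with $\sigma>0$, and set $\mathcal R=(w-w_*)\times(\xi-\xi_*)$. Then
\[
\min_{\lambda\in\R}\E|\xi-\lambda w|^2\le\frac1{2\sigma}\,\E\E_*|\mathcal R|^2.
\]
\end{Prop}

\begin{proof}
Let $G=\E[\xi\otimes w]\,\Sigma^{-1}$, so that $\xi-Gw$ is orthogonal in $L^2$ to all affine functions of $w$. Let $(e_k)$ be the canonical basis. Expanding $\mathcal R$, we get
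\[
q_k:=\E_*\big[\mathcal R\,(\Sigma^{-1}w_*)_k\big]=-w\times Ge_k-e_k\times\xi+z_k,
\]
where $z_k$ is a constant vector. The components of $\Sigma^{-1/2}w_*$ are orthonormal, so that Bessel's inequality gives $\sum_k|q_k|^2\le\sigma^{-1}\E_*|\mathcal R|^2$.

We now solve for $\xi$. We have
\[
\sum_ke_k\times(e_k\times\xi)=-2\xi,\qquad\sum_ke_k\times(w\times Ge_k)=(\tr G)\,w-Gw.
\]
With $\lambda=\frac13\tr G$ and a constant vector $z$, this yields
\[
\sum_ke_k\times q_k=2\,(\xi-Gw)+3\,(G-\lambda I)w+z.
\]
The three terms on the right are orthogonal in $L^2$. Since $|\sum_ke_k\times q_k|^2\le2\sum_k|q_k|^2$, we conclude that
\[
4\,\E|\xi-\lambda w|^2=4\,\E|\xi-Gw|^2+4\,\E|(G-\lambda I)w|^2\le\E\Big|\sum_ke_k\times q_k\Big|^2\le\frac2\sigma\,\E\E_*|\mathcal R|^2.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:nondeg}
The bounds \eqref{compact} hold.
\end{Prop}

\begin{proof}
The bounds on energy and entropy give $\sum_i\int f_i\log_+f_i\le C$. Hence a set $A\subset\R^3$ carries a mass at most $\ell|A|n+C/\log\ell$, for any $\ell>1$. The map $u\mapsto v$ takes values in the unit ball and has Jacobian $(u^0)^{-5}$. For a unit vector $e$, the set $\{u^0\le R,\ |e\cdot w|\le d\}$ thus has measure at most $2\pi R^5d$, while $\{u^0>R\}$ carries a mass at most $C/R$. Choosing successively $R$ and $\ell$ large and $d$ small, we see that $\{|e\cdot w|>d\}$ carries a mass at least $1/2$. So $\sigma(f)\ge d^2/2$.

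Next, $2/u^0\le\nabla\cdot v\le3$ and $3\sigma(f)\le\E|w|^2\le1$. By Jensen's inequality, $2/E\le\beta(f)\le C/\sigma(f)$. Finally, $1-|\bar v|\ge\E[1-|v|]\ge\frac12\E[(u^0)^{-2}]\ge\frac12(\E u^0)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We take $w$ as in \eqref{param} and $\xi$ as in \eqref{D}. Integration by parts gives $\E\xi=0$ and $\E[\xi\cdot w]=-\E[m^{-1}\nabla\cdot v]$. The minimum in Proposition~\ref{prop:inv} is therefore reached at $\lambda=-\beta(f)$. By \eqref{kernel}, $D(f)\ge\frac\kappa4\,\E\E_*|\mathcal R|^2$. Since $\xi_i+\beta(f)w=m_i^{-1}\nabla\log(f_i/\mu_i)$, we obtain \eqref{main}.
\end{proof}

Only the lower bound in \eqref{kernel} was used. Hence \eqref{main} and \eqref{H1} also hold, with the same constants, for the dissipation $D_\eps$ built on $\Phi_\eps$.

\begin{proof}[Proof of Corollary~\ref{cor:cerc}]
Set $k_i=\sqrt{f_i}-\sqrt{\mu_i}$. By \eqref{compact}, we have $|\nabla\log\mu_i|\le C$ and $ce^{-Cu^0}\le\mu_i\le Ce^{-cu^0}$.

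\smallskip\noindent{\it Step 1.}
A log-concave probability measure on $\R^3$ satisfies a Poincar\'e inequality, with a constant at most a universal multiple of its second moment \cite{Bo}. We apply this to $\nu=\mu_i/\rho_i$ and $g=\sqrt{f_i/\mu_i}$. Since $\int g^2d\nu=1$,
\[
\int(g-1)^2d\nu=2\Big(1-\int g\,d\nu\Big)\le2\operatorname{Var}_\nu(g)\le C\int|\nabla g|^2d\nu\le CD.
\]
As $\nabla k_i=\sqrt{\mu_i}\,\nabla g+\frac12k_i\nabla\log\mu_i$, we get
\begin{equation}\label{k}
\|k_i\|_{H^1}^2\le CD.
\end{equation}

Note that $J\in\cF$, and that $\mu^J=J$ by \eqref{main}. The parameters \eqref{param} are computed from averages of bounded functions, and $\E|w|^2\ge c$ on $\cF$. By the Csisz\'ar--Kullback--Pinsker inequality, the parameters of $\mu$ and $J$ thus differ by at most $C\sum_i\|f_i-J_i\|_{L^1}\le C\sqrt h$. In view of \eqref{compact},
\begin{equation}\label{muJ}
\Big|\log\frac{\mu_i}{J_i}\Big|\le C\sqrt h\,u^0,\qquad\|\sqrt{\mu_i}-\sqrt{J_i}\|_{H^1}\le C\sqrt h.
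\end{equation}
Together with \eqref{k}, this proves \eqref{c1}.

\smallskip\noindent{\it Step 2.}
The function $\log(J_i/\mu_i)$ is a combination of collision invariants, so that $H(f|\mu)=h+H(J|\mu)\ge h$. The inequality $z\log z-z+1\le C(\sqrt z-1)^2\log(e+z)$ then gives
\[
h\le C\sum_i\int k_i^2\,\log\Big(e+\frac{f_i}{\mu_i}\Big)du.
\]
Fix $i$ and $B$, and set $p=f_{i,B}+\mu_{i,B}$. On $B$, the function $\mu_i$ is comparable with $\mu_{i,B}$, and $\sqrt{f_i}\le|k_i|+C\sqrt p$. Therefore, on $B$,
\[
\log\Big(e+\frac{f_i}{\mu_i}\Big)\le C+\log\Big(1+\frac{f_i}p\Big)+\log\frac p{\mu_{i,B}}\le C+\frac{2|k_i|}{\sqrt p}+\log\Big(1+\frac{f_{i,B}}{\mu_{i,B}}\Big).
\]
Since $\|k_i\|^2_{L^2(B)}\le p$, Sobolev's inequality yields
\[
\int_B|k_i|^3\le\|k_i\|_{L^2(B)}\|k_i\|^2_{L^4(B)}\le C\sqrt p\,\|k_i\|^2_{H^1(B)}.
\]
Summing over $i$ and $B$ and using \eqref{k}, we arrive at
\begin{equation}\label{cubes}
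h\le CD+C\sum_{i,B}\|k_i\|^2_{L^2(B)}\log\Big(1+\frac{f_{i,B}}{\mu_{i,B}}\Big).
\end{equation}

\smallskip\noindent{\it Step 3.}
The logarithm in \eqref{cubes} is always at most $Cu_B^0$. From $k_i^2\le f_i+\mu_i$ and \eqref{k},
\begin{equation}\label{kR}
\sum_{i,B}u^0_B\,\|k_i\|^2_{L^2(B)}\le C\sum_i\int u^0k_i^2\,du\le C\big(R\,D+\cT(f,R)+e^{-cR}\big).
\end{equation}
This proves \eqref{c2}. To get \eqref{c3}, we sort the terms of \eqref{cubes} into three groups. If $f_{i,B}\le\mu_{i,B}$, the logarithm is at most $\log2$. If $f_{i,B}\le KJ_{i,B}$, it is at most $\log(1+K)+C\sqrt h\,u^0_B$ by \eqref{muJ}, and we use \eqref{k} and \eqref{kR}. In the remaining terms $\|k_i\|^2_{L^2(B)}\le2f_{i,B}$, so that their sum is at most $CY_K(f)$.
\end{proof}

\section{Moments estimates}\label{sec:moment}

We first bound the coefficients of \eqref{weak}, uniformly in $u$. Let $x=u_*-u$. Let $x_\perp$ be its component orthogonal to $u$ (or to any fixed vector, if $u=0$), and set
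\[
\cK(u,u_*)=1+\frac1{|x_\perp|}+\frac1{|x_\perp|\,|x|}.
\]

\begin{lem}\label{lem:hardy}
One has $\chi/r+|\Phi|+|\nabla_{ij}\cdot\Phi|\le C\cK$. For all $u\in\R^3$ and $g\in H^1(\R^3)$,
\begin{equation}\label{hardy}
\int\frac{g_*^2}{|x_\perp|}\,du_*\le2\|g\|_{L^2}\|\nabla g\|_{L^2},\qquad\int\cK\,g_*^2\,du_*\le C\|g\|_{H^1}^2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{y}, the vectors $x$ and $y$ have the same component orthogonal to $u$, so that $|x_\perp|\le r$. Hence $\chi/r\le1+|x_\perp|^{-1}$, and the bound on $\Phi$ follows from \eqref{kernel}. We also have $|\chi u-u_*|=|\Gamma y|\le u^0r$, and symmetrically $|\chi u_*-u|\le u^0_*r$. By \eqref{div},
\[
|\nabla_{ij}\cdot\Phi|\le C\,\frac{\chi^2}{r^2}\Big(\frac1{u^0}+\frac1{u^0_*}\Big).
\]
This is bounded for $r\ge1$. For $r\le1$, the numbers $u^0$ and $u^0_*$ are comparable by \eqref{chi}, and $|x|\le(\chi-1)|u|+u^0r\le2u^0r$. The right-hand side is then at most $C/(|x_\perp||x|)$.

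To prove \eqref{hardy}, we integrate $g_*^2$ against the two sides of
\[
\nabla_x\cdot\frac{x_\perp}{|x_\perp|}=\frac1{|x_\perp|},\qquad\nabla_x\cdot\frac{x_\perp}{|x_\perp||x|}=\frac1{|x_\perp||x|}-\frac{|x_\perp|}{|x|^3},
\]
and we use Hardy's inequality $\int g_*^2|x|^{-2}du_*\le4\|\nabla g\|_{L^2}^2$.
\end{proof}

The next lemma describes the exchange of energy in a collision. We set $M=\max_{i,j}m_i/m_j$ and
\[
N_{ij}=\frac{\chi u^0_*-u^0}{m_i}-\frac{\chi u^0-u^0_*}{m_j}.
\]
This quantity changes sign when $(i,u)$ and $(j,u_*)$ are exchanged.

\begin{lem}\label{lem:friction}
For a function $\phi=\phi(u^0)$ of class $C^2$,
\begin{equation}\label{Lphi}
L_i[f]\phi=\phi''\,a_i[f]v\cdot v+\frac{2\phi'}{m_i}\sum_j\kappa_{ij}\int\Lambda N_{ij}\,f_{j*}\,du_*.
\end{equation}
Moreover $|\Lambda N_{ij}|\le C\cK$, and whenever $u^0\ge u^0_*$,
\begin{equation}\label{N}
\Lambda N_{ij}\le-\frac1{2m_ju^0_*}\,\mathbf 1_{u^0\ge2Mu^0_*}+\frac{C\cK}{u^0}.
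\end{equation}
\end{lem}

\begin{proof}
Since $\Phi v=\Phi v_*$, formula \eqref{div} gives
\[
\nabla_{ij}\cdot(\Phi v)=\frac1{m_i}(\nabla_u\cdot\Phi)\cdot v_*-\frac1{m_j}(\nabla_{u_*}\cdot\Phi)\cdot v=2\Lambda N_{ij}.
\]
This proves \eqref{Lphi} and, with Lemma~\ref{lem:hardy}, the bound on $|\Lambda N_{ij}|$. Now write
\[
N_{ij}=-(u^0-u^0_*)\Big(\frac1{m_i}+\frac1{m_j}\Big)+(\chi-1)\Big(\frac{u^0_*}{m_i}-\frac{u^0}{m_j}\Big).
\]
If $u^0\ge u^0_*$, then $\Lambda N_{ij}\le C\Lambda(\chi-1)u^0_*\le C\chi/(ru^0)$. If $u^0\ge2Mu^0_*$, then $N_{ij}\le-\chi u^0/(2m_j)$, and we use $\Lambda\chi\ge1/(u^0u^0_*)$.
\end{proof}

From now on $f$ is a weak solution. By Lemma~\ref{lem:hardy}, the coefficients $a_i[f]$ and $b_i[f]$ belong to $L^1_{loc}([0,\infty);L^\infty)$, and \eqref{weak} makes sense. By truncation and dominated convergence, \eqref{weak} extends to all $\varphi$ such that $\partial_t\varphi$, $\nabla\varphi$, $\nabla^2\varphi$ are continuous and bounded. The test functions $1$, $m_iu$, $m_iu^0$ give the conservation laws, by the antisymmetry of $\nabla_{ij}\cdot\Phi$ and of $N_{ij}$.

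Thus $f(t)\in\cF$ for all $t$. We abbreviate $D=D(f(t))$ and $h(t)=H(f(t)|J)$. From \eqref{entr}, \eqref{H1} and \eqref{hardy}, we have
\begin{equation}\label{basic}
\int_0^\infty D\,dt\le h(0)\le C,\qquad\sup_u\sum_j\int\cK f_{j*}\,du_*\le C\,(1+D).
\end{equation}

We measure the tails by means of the convex increasing function
\[
\psi(z)=\delta^{-1}\log(1+e^{\delta z}).
\]
The constant $\delta\in(0,1]$ is fixed small enough for the proofs of Lemmas~\ref{lem:tail} and~\ref{lem:dual}. We have
\begin{equation}\label{psi}
\psi''\le\delta\psi',\qquad\psi'(z)\le\min(1,e^{\delta z}),\qquad z_+\le\psi(z),\qquad\psi(z-R)\le\frac{e^{-\delta R/2}}\delta+\Big(z-\frac R2\Big)_+.
\end{equation}
If $\gamma$ is absolutely continuous, then $\psi(u^0-\gamma(t))$ is an admissible test function, by approximation of $\gamma$ in $W^{1,1}$.

\begin{lem}\label{lem:tail}
For all $t,R\ge0$,
\begin{gather}
\cT(f(t),R)\le C\,\Theta\big(c(R+t)\big)+Ce^{-cR},\label{tailup}\\
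\cT(f(t),R)\ge c\,\Theta\big(C(1+R+t)\big)-Ce^{-cR}.\label{taillow}
\end{gather}
\end{lem}

\begin{proof}
Let $\phi=\psi(u^0-\gamma(s))$ for $s\in[0,t]$, and set
\[
X(s)=\sum_im_i\int f_i\,\phi\,du,\qquad Z(s)=\sum_im_i\int f_i\,\phi'\,du.
\]
By \eqref{Lphi} and the antisymmetry of $N_{ij}$,
\[
\dot X=-\dot\gamma Z+\sum_im_i\int f_i\,\phi''\,a_i[f]v\cdot v\,du+2\sum_{i,j}\kappa_{ij}\iint_{u^0>u^0_*}\Lambda N_{ij}\,(\phi'-\phi'_*)\,f_if_{j*}\,du\,du_*.
\]
In the last integral $0\le\phi'-\phi'_*\le\phi'$, and we insert \eqref{N}.

By the bound on the energy, there is a constant $R_1$ such that $\{2Mu^0_*\le R_1\}$ carries a mass at least $1/2$. We restrict the negative term of \eqref{N} to this set and to $u^0\ge R_1$. Its contribution is then at most
\[
-c\sum_i\int_{u^0\ge R_1}f_i\,\big(\phi'-\phi'(R_1)\big)\,du\le-2c_1Z+C\phi'(R_1).
\]
For the positive terms we use \eqref{basic}, together with $\phi''\le\delta\phi'$ and $\phi'/u^0\le\delta\phi'+\phi'(1/\delta)$. With $c_1$ and $C_1$ independent of $\delta$, we obtain
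\[
\dot X\le\big(C_1\delta(1+D)-2c_1-\dot\gamma\big)Z+C\,(1+D)\,e^{-\delta\gamma}.
\]
We require $\delta\le c_1/C_1$, and we choose
\[
\gamma(s)=R+c_1\int_s^t(1-D)\,d\tau\ \ge\ R+c_1(t-s)-C_2.
\]
The coefficient of $Z$ is then nonpositive, and \eqref{basic} gives $X(t)\le X(0)+Ce^{-\delta R}$. If $R\ge2C_2$, then $\gamma(0)\ge(R+c_1t)/2$, and \eqref{tailup} follows from \eqref{psi}. If $R\le2C_2$, then \eqref{tailup} follows from the bound on the energy.

For \eqref{taillow}, note that $|L_i[f]\phi|\le C_3(1+D)\phi'$ by \eqref{basic}. With the choice
\[
\gamma(s)=2R+C_3\int_s^t(1+D)\,d\tau,
\]
the function $X$ is nondecreasing, and $\gamma(0)\le C(1+R+t)$. By \eqref{psi},
\[
\frac12\,\Theta(2\gamma(0))\le X(0)\le X(t)\le C\,\cT(f(t),R)+Ce^{-\delta R}.\qedhere
\]
\end{proof}

\section{Large time behaviour}

Two more lemmas are needed. The first one is a form of Gronwall's lemma adapted to \eqref{entr}.

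\begin{lem}\label{lem:gronwall}
Let $A>0$ and $\omega\ge0$. If $h\le AD+\omega$ almost everywhere on $(t_1,t_2)$, then
\[
h(t)\le\omega+h(0)\,e^{-(t_2-t_1)/A}\qquad\text{for all }t\ge t_2.
\]
\end{lem}

\begin{proof}
Let $s<s'$ be two times of $(t_1,t_2)$ from which \eqref{entr} holds. Then $h\ge h(s')$ almost everywhere on $(s,s')$, so that
\[
\Big(1+\frac{s'-s}A\Big)\big(h(s')-\omega\big)\le h(s)-\omega.
\]
We iterate along subdivisions made of such times, and let their mesh tend to zero.
\end{proof}

The second lemma provides test functions. They solve the backward equation of a test particle in the equilibrium plasma. Its proof combines a Lyapunov function with a local comparison to the invariant measure, as in Harris' theorem on Markov processes (cf. \cite{MT}).

\begin{lem}\label{lem:dual}
Let $i$ be a species and $\cS$ a nonempty finite set of cubes. There exists a positive solution of $\partial_\tau\varphi=L_i[J]\varphi$ on $[0,\infty)\times\R^3$, with $\varphi$, $\partial_\tau\varphi$, $\nabla\varphi$, $\nabla^2\varphi$ continuous and bounded, such that
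\begin{gather}
\varphi(0,\cdot)\ge c\,u^0_B\quad\text{on each }B\in\cS,\label{d1}\\
|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi,\label{d2}\\
\varphi(\tau,u)\le C\sum_{B\in\cS}u^0_B\,J_{i,B}+C\,\psi(u^0-c_2\tau).\label{d3}
\end{gather}
The constants $c$, $C$ and $c_2>0$ do not depend on $\cS$.
\end{lem}

\begin{proof}
We write $L=L_i[J]$.

\smallskip\noindent{\it Step 1: the operator.}
It is uniformly elliptic. Indeed, by \eqref{kernel}, and with averages taken with respect to $J$,
\[
a_i[J]\,\eta\cdot\eta\ge c\,\E_*|(v-v_*)\times\eta|^2\ge c\,\E_*|w_*\times\eta|^2\ge2c\,\sigma(J)\,|\eta|^2.
\]
Its coefficients belong to $C_b^\infty$. To see this, split the integrals by means of a smooth function of $\chi$ which equals $0$ for $\chi\le2$ and $1$ for $\chi\ge3$. In the part supported in $\chi\ge2$, the kernel $\Phi=(\chi/r)^3\Phi_1$ has bounded derivatives of all orders by Proposition~\ref{prop:kernel}. In the part supported in $\chi\le3$, we use the variable $y$ of \eqref{y}, for which $\chi=\sqrt{1+|y|^2}$ and $du_*=u^0_*\,dy/\chi$. By \eqref{div} and \eqref{S}, the kernels become $|y|^{-2}$ times functions which are smooth in $u$, with derivatives of polynomial growth in $u$, uniformly in $y$. On the other hand $J_j(u_*)$ and its derivatives in $u$ decay exponentially, because $u^0_*\ge u^0/6$.

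Since $\nabla_{ij}(J_iJ_{j*})$ is parallel to $v-v_*$, the state $J$ is stationary. Thus
\begin{equation}\label{inv}
\int J_i\,Lg\,du=0\qquad\text{for all }g\in C^2_b.
\end{equation}

Finally we compute $Lu^0$ by \eqref{Lphi}. We use \eqref{N} when $u^0_*\le u^0$, and $|\Lambda N_{ij}|\le C\cK\,u^0_*/u^0$ when $u^0_*>u^0$. With \eqref{hardy} we get
\[
Lu^0\le-c\sum_j\int_{2Mu^0_*\le u^0}\frac{J_{j*}}{u^0_*}\,du_*+\frac C{u^0}.
\]
So there are constants $c_2$ and $R_0$ such that $Lu^0\le-2c_2$ for $u^0\ge R_0$. We require $\delta\,\|a_i[J]\|_\infty\le c_2$ for all $i$. Then
\begin{equation}\label{super}
(\partial_\tau-L)\,\psi(u^0-c_2\tau)\ge0\qquad\text{for }u^0\ge R_0.
\end{equation}

\smallskip\noindent{\it Step 2: proof of \eqref{d1} and \eqref{d2}.}
Let $\lambda=1+\|\nabla\log J_i\|_\infty$ and
\[
\varphi_0(u)=\sum_{B\in\cS}u^0_B\,\exp\Big(-\lambda\sqrt{1+|u-u_B|^2}\Big).
\]
This function satisfies \eqref{d1}, as well as
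\begin{equation}\label{phi0}
|\partial^\alpha\varphi_0|\le C_\alpha\varphi_0,\qquad\varphi_0\le Cu^0,\qquad\int J_i\,\varphi_0\,du\le C\sum_{B\in\cS}u^0_B\,J_{i,B}.
\end{equation}
Let $\varphi$ be the bounded classical solution with initial datum $\varphi_0$. Since $|L\varphi_0|\le C_0\varphi_0$, the comparison principle gives $e^{-C_0s}\varphi_0\le\varphi(s)\le e^{C_0s}\varphi_0$. Applying it once more,
\begin{equation}\label{time}
e^{-C_0s}\varphi(\tau)\le\varphi(\tau+s)\le e^{C_0s}\varphi(\tau)\qquad\text{for all }\tau,s\ge0.
\end{equation}
In particular $|L\varphi|=|\partial_\tau\varphi|\le C_0\varphi$. At each time, $\varphi$ is therefore a positive solution of a uniformly elliptic equation with Lipschitz leading coefficients and bounded lower order coefficients. Harnack's inequality \cite[Theorem 8.20]{GT} gives
\begin{equation}\label{harnack}
\varphi(\tau,u')\le C\varphi(\tau,u)\qquad\text{for }|u'-u|\le2.
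\end{equation}
By \eqref{time} and \eqref{harnack}, we have $\varphi\le C\varphi(\tau,u)$ on the cylinder $[(\tau-1)_+,\tau]\times\{|u'-u|\le2\}$. The local Schauder estimates \cite{Kr} in this cylinder yield \eqref{d2}. When $\tau\le1$, they also involve the $C^3$ norm of $\varphi_0$ on $\{|u'-u|\le2\}$, which is at most $C\varphi(\tau,u)$ by \eqref{phi0}.

\smallskip\noindent{\it Step 3: proof of \eqref{d3}.}
For $u^0\le R_0$ and all $\tau\ge0$, we deduce from \eqref{harnack}, \eqref{inv} and \eqref{phi0} that
\[
\varphi(\tau,u)\le C\int J_i\,\varphi(\tau)\,du'=C\int J_i\,\varphi_0\,du'\le C\sum_{B\in\cS}u^0_B\,J_{i,B}.
\]
Also $\varphi_0\le Cu^0\le C\psi(u^0)$. So \eqref{d3} holds for $u^0\le R_0$ and for $\tau=0$. In the region $u^0\ge R_0$, its right-hand side is a nonnegative supersolution by \eqref{super}. Since $\varphi$ is bounded, the maximum principle gives \eqref{d3} everywhere.
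\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
The argument has four steps.

\medskip\noindent{\it Step 1: the lower bound.}
For any $g\ge0$, Young's inequality gives
\[
f_i\,g\le\Big(f_i\log\frac{f_i}{J_i}-f_i+J_i\Big)+J_i\,(e^g-1).
\]
We take $g=\theta\,(u^0-t)_+$, where $\theta>0$ is so small that all the functions $J_ie^{2\theta u^0}$ are integrable. We obtain $\theta\,\cT(f(t),t)\le h(t)+Ce^{-ct}$. The lower bound in \eqref{rate} now follows from \eqref{taillow}.

\medskip\noindent{\it Step 2: a first upper bound.}
Since $h\le C$, it is enough to prove the upper bound at time $3T$, for $T\ge1$. On $(T/4,T/2)$ we use \eqref{c2} and \eqref{tailup} with $R=\sqrt T$. This gives
\[
h\le C\sqrt T\,D+C\,\Theta(c_3T)+Ce^{-c\sqrt T}.
\]
By Lemma~\ref{lem:gronwall}, for all $t\ge T/2$,
\[
h(t)\le C\,\Theta(c_3T)+Ce^{-c\sqrt T}\le C\,\Theta(c_3T)+CT^{-2}.
\]
If $\Theta(c_3T)\ge T^{-2}$, then $h(3T)\le C\,\Theta(c_3T)$ and we are done. In the remaining steps we assume the contrary. Using \eqref{entr} from a time in $(T/2,T)$, we then have
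\begin{equation}\label{small}
\sup_{t\ge T}h(t)+\int_T^\infty D\,dt\le CT^{-2}.
\end{equation}

\medskip\noindent{\it Step 3: comparison with a test particle.}
Set
\[
\eta(t)=\sum_i\Big(\|a_i[f(t)]-a_i[J]\|_\infty+\|b_i[f(t)]-b_i[J]\|_\infty\Big).
\]
We write $f_j-J_j=(\sqrt{f_j}-\sqrt{J_j})^2+2\sqrt{J_j}\,(\sqrt{f_j}-\sqrt{J_j})$. Lemma~\ref{lem:hardy}, the Cauchy--Schwarz inequality and \eqref{c1} give
\[
\eta\le C\big(D+h+\sqrt{D+h}\,\big).
\]
By \eqref{small}, $\int_T^{3T}(D+h)\,dt\le C/T$. Therefore $\int_T^{3T}\eta\,dt\le C$.

Fix $t\in[2T,3T]$, a species $i$ and a finite set of cubes $\cS$. Let $\varphi$ be given by Lemma~\ref{lem:dual}. We use $\varphi(t-s,u)$ as a test function for $s\in[T,t]$. By \eqref{d2},
\[
\frac d{ds}\int f_i(s)\,\varphi(t-s)\,du=\int f_i(s)\,\big(L_i[f(s)]-L_i[J]\big)\varphi(t-s)\,du\le C\eta(s)\int f_i(s)\,\varphi(t-s)\,du.
\]
Hence $\int f_i(t)\,\varphi(0)\,du\le C\int f_i(T)\,\varphi(t-T)\,du$. By \eqref{d1} and \eqref{d3},
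\[
\sum_{B\in\cS}u^0_B\,f_{i,B}(t)\le C_4\sum_{B\in\cS}u^0_B\,J_{i,B}+C\int f_i(T)\,\psi(u^0-c_2T)\,du,
\]
where $C_4\ge1$ depends neither on $\cS$ nor on $t$ and $T$.

We now fix $K=2C_4$. If $\cS$ consists of cubes such that $f_{i,B}(t)>KJ_{i,B}$, the first term on the right is at most half of the left-hand side. We take the supremum over such sets $\cS$ and sum over $i$. With \eqref{psi} and \eqref{tailup}, we obtain for all $t\in[2T,3T]$
\begin{equation}\label{Y}
Y_K(f(t))\le C\,\cT\big(f(T),c_2T/2\big)+Ce^{-cT}\le C\,\Theta(cT)+Ce^{-cT}.
\end{equation}

\medskip\noindent{\it Step 4: conclusion.}
On $(2T,3T)$ we apply \eqref{c3} with this value of $K$ and with $R=T$. By \eqref{small} we have $R\sqrt h\le C$. Using \eqref{Y} and \eqref{tailup}, we get
\[
h\le CD+C\,\Theta(cT)+Ce^{-cT}\qquad\text{almost everywhere on }(2T,3T).
\]
Lemma~\ref{lem:gronwall} gives $h(3T)\le C\,\Theta(cT)+Ce^{-cT}$, which is the upper bound in \eqref{rate}.
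\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Since the energy is finite, $\Theta(R)\to0$ as $R\to\infty$. Point (i) follows from \eqref{rate} and from the identity
\[
(k-1)\int_0^\infty R^{k-2}\,\Theta(R)\,dR=\sum_im_i\int(u^0)^kf_{0,i}\,du.
\]
Indeed, $\Theta(R)=o(R^{1-k})$ when the right-hand side is finite. For (ii), we note that $\Theta(R)=O(e^{-\lambda R^s})$ for some $\lambda>0$ if and only if $\sum_i\int e^{\theta(u^0)^s}f_{0,i}\,du$ is finite for some $\theta>0$.
\end{proof}

\appendix

\section{Existence of weak solutions}

We prove Proposition~\ref{prop:exist} along the lines of \cite{Vi,ST}, keeping track of the entropy inequality.

\medskip\noindent{\it Step 1: the regularized problem.}
Let $f^\eps_{0,i}$ be the sum of a nonnegative $C_c^\infty$ function and of a positive multiple of $e^{-u^0}$, with integral $\rho_i$. By truncation and mollification, we can arrange that $f^\eps_0\to f_0$ in $L^1(u^0du)$ and $H(f^\eps_0)\to H(f_0)$ as $\eps\to0$. Let $L_i^\eps$ be defined as in \eqref{weak} with the kernel $\Phi_\eps\in C_b^\infty$.

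Fix $\eps,T>0$. Given a nonnegative $g\in C([0,T];L^1)$ with densities $\rho_i$, we solve the linear Fokker--Planck equations $\partial_tf_i=L_i^\eps[g]^*f_i$ with data $f_{0,i}^\eps$. Their coefficients are bounded in every $C^k_b$, independently of $g$, and the same is true of the equation satisfied by $e^{u^0}f_i$. By the maximum principle and Oleinik's estimates (cf. \cite[Section 3.2]{SV}), the function $e^{u^0}f_i$ is bounded from below by a positive constant and bounded in every $C_b^k$ on $[0,T]$, independently of $g$. The linear flow is a contraction in $L^1$. Two solutions therefore satisfy
\[
\|f^1(t)-f^2(t)\|_{L^1}\le C_{\eps,T}\int_0^t\|g^1(s)-g^2(s)\|_{L^1}\,ds.
\]
So the map $g\mapsto f$ has a unique fixed point $f^\eps$, for every $T$. It solves \eqref{landau} with the kernel $\Phi_\eps$. Since the derivatives of $\log f_i^\eps$ are bounded, the conservation laws hold, and $\frac d{dt}H(f^\eps)=-D_\eps(f^\eps)$.

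\medskip\noindent{\it Step 2: compactness.}
By \eqref{H1}, the functions $\sqrt{f_i^\eps}$ are bounded in $L^2(0,T;H^1)$. Set
\[
F^\eps_{ij}=\sqrt{f^\eps_if^\eps_{j*}},\qquad G^\eps_{ij}=\Phi_\eps^{1/2}\,\nabla_{ij}F^\eps_{ij}.
\]
Then $D_\eps(f^\eps)=2\sum_{i,j}\kappa_{ij}\iint|G_{ij}^\eps|^2$, and for $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{Hform}
\frac d{dt}\int f_i^\eps\,\varphi\,du=-\sum_j\frac{2\kappa_{ij}}{m_i}\iint F^\eps_{ij}\,\Phi_\eps^{1/2}\nabla\varphi\cdot G^\eps_{ij}\,du\,du_*.
\end{equation}
By \eqref{kernel} and the first inequality of \eqref{hardy}, the right-hand side is at most $C\|\nabla\varphi\|_\infty(1+D_\eps)^{3/4}$ in absolute value. It is thus bounded in $L^{4/3}(0,T)$.

We use the bounds on energy and entropy, together with the theorems of Ascoli and of Aubin--Lions. Along a subsequence, $f^\eps\to f$ weakly in $L^1$, locally uniformly in time, and strongly in $L^1((0,T)\times\R^3)$ for all $T$. By Sobolev's inequality, $f^\eps$ is bounded in $L^{5/3}((0,T)\times\R^3)$, so that the convergence also holds in $L^{3/2}$. The limit satisfies (a).

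\medskip\noindent{\it Step 3: passage to the limit.}
We have $F_{ij}^\eps\to F_{ij}:=\sqrt{f_if_{j*}}$ strongly in $L^2$, and $G^\eps_{ij}\to\Phi^{1/2}\nabla_{ij}F_{ij}$ weakly in $L^2$, the limit being identified away from the diagonal $x=0$. For $u$ in the support of $\varphi$ and $|x|\le d\le1$, we have $|\Phi_\eps|\le C_\varphi\,d\,|x|^{-2}$. By Hardy's inequality, this region contributes $O(d)$ to the square of the $L^2$ norm of $F^\eps_{ij}\Phi_\eps^{1/2}\nabla\varphi$ on $(0,T)\times\R^6$, uniformly in $\eps$. Hence $F^\eps_{ij}\Phi_\eps^{1/2}\nabla\varphi$ converges strongly in $L^2$, and \eqref{Hform} passes to the limit.

An integration by parts then gives (b). To justify it, cut off the diagonal at distance $d$. The error is at most $C_\varphi\iint_{|x|\le2d}f_if_{j*}|x|^{-2}$, which tends to zero in $L^1(0,T)$.

It remains to prove (c). Along a further subsequence, $f^\eps(s)\to f(s)$ in $L^1\cap L^{3/2}$ for almost every $s$. For every $\theta\in(0,1)$ and $z\ge0$,
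\[
|z\log z|\le\theta\,u^0z+Ce^{-\theta u^0/2}+Cz^{3/2}.
\]
Since the energy is bounded, Vitali's theorem shows that $H(f^\eps(s))\to H(f(s))$ for these $s$. This also holds for $s=0$. The entropy at time $t$ and the integral of the dissipation are weakly lower semicontinuous. Passing to the limit in the entropy identity of $f^\eps$, we obtain \eqref{entr}. \qed

\end{document}
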